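\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\mean}{mean}

\title{Piecewise constant wavespeeds in the Helmholtz equation:\\
a short proof of quantitative Lipschitz stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a piecewise constant wavespeed in three
dimensions from the Dirichlet-to-Neumann map at one frequency. Beretta,
de~Hoop, Faucher and Scherzer bounded the Lipschitz stability constant of
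this problem; for a uniform partition into $N$ subdomains their bound grows
like $\exp(KN^{4/7})$. We give a short, self-contained proof of their
estimate, under the same hypotheses and with the same dependence on
frequency. The proof tests the data on a single pair of solutions, and it
yields the exponent $1/2$. In a separate section we show that averaging over
such pairs lowers the exponent to $1/3$, which is best possible.
\end{abstract}

\section{Introduction}

This paper concerns the determination of the wavespeed in the Helmholtz
equation from the Dirichlet-to-Neumann map at a fixed frequency. The problem
is a model for seismic imaging, where the wavespeed is expected to jump
across interfaces.

Uniqueness goes back to the complex geometrical optics (CGO) solutions of
Sylvester and Uhlmann \cite{SU}. With these solutions Alessandrini \cite{Al}
obtained logarithmic stability, and Mandache \cite{Ma} showed that
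smoothness of finite order does not remove the logarithm. Lipschitz
stability holds for coefficients that are piecewise constant on a known
partition. This was proved by Alessandrini and Vessella \cite{AV} for
conductivities and by Beretta, de~Hoop and Qiu \cite{BdHQ} for potentials.
Their arguments, and the later one of R\"uland and Sincich \cite{RS}, pass
from one subdomain to the next, and the constant deteriorates at each step.
Compactness arguments such as \cite{Bo} give no explicit constant.

Beretta, de~Hoop, Faucher and Scherzer \cite{BdHFS} obtained the constant
$\omega^{-2}\exp\big(K(1+\omega^2B_2)(|\Omega|/r_0^3)^{4/7}\big)$, where
$\omega$ is the frequency, $B_2$ bounds the squared slowness and $r_0$ is
the scale of the partition. They first prove a fractional Sobolev bound for
piecewise constant functions, by extending an inequality of Magnanini and
Papi \cite{MP}. They then estimate the CGO remainders in $L^2$ and $L^4$,
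balance a Fourier cutoff against the CGO parameter, and choose that
parameter in terms of the data. This gives a logarithmic inequality, from
which the Lipschitz one is extracted by distinguishing two cases.

Here we reach the same estimate without these steps. Averaging over small
balls leaves a piecewise constant function unchanged on a fixed fraction of
every subdomain. By Plancherel's theorem, its Fourier transform is therefore
large at some point of size $O(1/r_0)$. One pair of CGO solutions, with a
parameter that does not depend on the data, measures this value with a small
relative error. The argument uses only Fourier series, Plancherel's theorem
and a Neumann series, and we include the construction of the solutions.

Several ingredients are borrowed. Inserting CGO solutions in an integral
identity is the method of \cite{SU,Al}, and their construction by shifted
Fourier series is H\"ahner's \cite{Ha}. The closest arguments that fix the
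large parameter in advance and absorb the error are those of Alberti and
Santacesaria \cite{AS} and of Liimatainen, Salo and Trad \cite{LST}. The
former treat general finite dimensional subspaces. They use $L^p$ remainder
estimates and a contraction property of a nonlinear Fourier transform, and do
not track the dependence on the size of the potential. The latter treat
bandlimited or analytic differences of potentials; a parameter of the size of
the bandwidth to the power $3/2$ already appears there. More recently,
Alberti, Aroua, Felisi and Santacesaria \cite{AAFS} derived explicit
constants for smooth conductivities along the lines of \cite{Al}. What we add
is the averaging argument of Lemma~\ref{lem:q}, which reduces the problem to
one pair of solutions for an arbitrary Lipschitz partition.

The proof is complete in Section~\ref{sec:main}. Section~\ref{sec:growth} is
a complement. The computations in \cite{BdHFS} compare the stability constant
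with the exponent $4/7$ and with the exponent $1/5$ of the lower bound in
\cite{BdHQ}. We show that the true exponent is $1/3$.

\section{Inverse problem with the full Dirichlet-to-Neumann map}
\label{sec:main}

\subsection{Direct problem and integral identity}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and let
$\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ in
$\Omega$. Functions are complex valued, pairings are bilinear, and
$\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Elements of $L^2(\Omega)$ are
extended by zero, and
\[
 E_\xi(x)=e^{\ii\xi\cdot x},\qquad \hat f(\xi)=\int_{\R^3} fE_\xi\dd x .
\]

\begin{assumption}\label{as:freq}
The wavespeed $c$ satisfies $0<B_1\le c^{-2}\le B_2$ in $\Omega$. Either
$0<\omega^2<\lambda_1/B_2$, or $\lambda_n/B_1<\omega^2<\lambda_{n+1}/B_2$ for
some $n\ge1$.
\end{assumption}

Put $V=\omega^2c^{-2}$. By the minimax principle, the $j$th Dirichlet
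eigenvalue of $-\Delta-V$ lies in
$[\lambda_j-\omega^2B_2,\lambda_j-\omega^2B_1]$, so it is not zero. Hence each
$g\in H^{1/2}(\partial\Omega)$ is the trace of exactly one solution
$u\in H^1(\Omega)$ of $(\Delta+V)u=0$. The Dirichlet-to-Neumann map is given
by
\[
 \langle\Lambda_Vg,v|_{\partial\Omega}\rangle
 =\int_\Omega(\nabla u\cdot\nabla v-Vuv)\dd x,\qquad v\in H^1(\Omega).
\]
Taking for $v$ a solution shows that $\Lambda_V$ is symmetric. If
$u_k\in H^1(\Omega)$ and $(\Delta+V_k)u_k=0$ for $k=1,2$, subtraction
therefore gives Alessandrini's identity
\begin{equation}\label{eq:identity}
 \int_\Omega(V_1-V_2)u_1u_2\dd x
 =\langle(\Lambda_{V_2}-\Lambda_{V_1})u_1|_{\partial\Omega},
   u_2|_{\partial\Omega}\rangle .
\end{equation}
We write $\|\cdot\|_*$ for the norm of
$\mathcal L(H^{1/2}(\partial\Omega),H^{-1/2}(\partial\Omega))$. As in
\cite{BdHFS}, traces are normed so that
$\|u|_{\partial\Omega}\|_{H^{1/2}}\le\|u\|_{H^1(\Omega)}$.

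\subsection{Quantitative Lipschitz stability from one pair of solutions}

The boundary of an open set $D$ is \emph{of Lipschitz class with constants
$r_0,L$} if each of its points is the origin of Cartesian coordinates in
which
\[
 D\cap B(0,r_0)=\{x\in B(0,r_0):x_3>\varphi(x_1,x_2)\},
\]
where $\varphi$ is $L$-Lipschitz and $\varphi(0)=0$. (Using cylinders in
place of balls changes only the constants below.) The hypotheses are those of
\cite{BdHFS}.

\begin{assumption}\label{as:domain}
We have $|x|\le R:=Ar_1$ in $\Omega$, and $\partial\Omega$ is of Lipschitz
class with constants $r_1,L$. Up to a null set, $\Omega$ is the disjoint
union of subdomains $D_1,\dots,D_N$, whose boundaries are of Lipschitz class
with constants $r_0,L$, where $r_0<1$.
\end{assumption}

Let $\mathcal W_N$ be the set of functions that are constant on each $D_j$
and take values in $[B_1,B_2]$. The letter $C$ denotes positive constants
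that depend only on $A,r_1,L$ and may change at each occurrence. The
partition enters only through the following lemma.

\begin{lemma}\label{lem:q}
Under Assumption~\ref{as:domain} there is a radius $\rho\le C/r_0$ such that
every $q=\sum_jq_j\chi_{D_j}$ satisfies
\begin{equation}\label{eq:q}
 \|q\|_\infty\le Cr_0^{-3/2}\|q\|_2,
 \qquad
 \|q\|_2^2\le C\int_{|\xi|\le\rho}|\hat q(\xi)|^2\dd\xi .
\end{equation}
\end{lemma}

\begin{proof}
Set $r=r_0/(4+4L)$. Then
\begin{equation}\label{eq:ball}
 \text{for each $x\in D_j$ there is $y$ with $|x-y|\le r_0$ and
 $B(y,2r)\subset D_j$.}
\end{equation}
Indeed, if $\operatorname{dist}(x,\partial D_j)\ge2r$, take $y=x$. Otherwise
take $y=(0,0,r_0/2)$ in the coordinates at a boundary point nearest to $x$;
the ball lies above the graph because $(1+L)2r=r_0/2$. In particular
$|D_j|\ge r_0^3/C$, which gives the first inequality.

Let $D_j'=\{z:B(z,r)\subset D_j\}$. For each $x\in D_j$, the set
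$D_j'\cap B(x,2r_0)$ contains the ball $B(y,r)$. By Fubini's theorem,
\[
 |D_j|\,|B(0,r)|\le\int_{D_j}|D_j'\cap B(x,2r_0)|\dd x
 \le|D_j'|\,|B(0,2r_0)| .
\]
Thus $|D_j'|\ge\theta|D_j|$ with $\theta=(8+8L)^{-3}$.

Let $\phi=\chi_{B(0,1)}/|B(0,1)|$ and $\phi_r(x)=r^{-3}\phi(x/r)$. Then
$|\hat\phi|\le1$, and since $\hat\phi$ vanishes at infinity there is
$\tau=\tau(L)$ with $|\hat\phi(\xi)|^2\le\theta/2$ for $|\xi|>\tau$. Put
$\rho=\tau/r$. Since $q*\phi_r=q_j$ on $D_j'$, Plancherel's theorem gives
\[
 \theta\|q\|_2^2\le\int_{\R^3}|q*\phi_r|^2\dd x
 =\frac1{(2\pi)^3}\int_{\R^3}|\hat q(\xi)|^2|\hat\phi(r\xi)|^2\dd\xi
 \le\int_{|\xi|\le\rho}|\hat q|^2\dd\xi+\frac\theta2\|q\|_2^2 .
\]
This is the second inequality.
\end{proof}

The CGO solutions are classical \cite{SU}. For completeness we give
H\"ahner's construction \cite{Ha}.

\begin{lemma}\label{lem:cgo}
Let $\|V\|_\infty\le M$, and let $a,b\in\R^3$ be orthogonal vectors of the
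same length $s\ge\max\{1,2RM\}$. Then $(\Delta+V)u=0$ has a solution
$u=e^{a\cdot x}(E_b+w)$ in $\Omega$ with
\[
 \|w\|_2\le CM/s,\qquad \|u\|_{H^1(\Omega)}\le e^{Cs}.
\]
\end{lemma}

\begin{proof}
Rotate the axes so that $a=(s,0,0)$. The operator
$P=e^{-a\cdot x}\Delta e^{a\cdot x}$ satisfies $PE_\eta=p(\eta)E_\eta$, where
$p(\eta)=s^2-|\eta|^2+2\ii s\eta_1$. In particular $PE_b=0$. The functions
$E_\eta$ with $R\eta\in\mathbb Z^3+(\frac12,0,0)$ form an orthogonal basis of
$L^2(Q)$, where $Q=(-\pi R,\pi R)^3\supset\Omega$. For these $\eta$,
\begin{equation}\label{eq:symbol}
 |p(\eta)|\ge2s|\eta_1|\ge s/R,\qquad
 |\eta|^2\le s^2+|p(\eta)|\le C|p(\eta)|^2 .
\end{equation}
Dividing the Fourier coefficients by $p(\eta)$ thus defines a right inverse
$G$ of $P$, of norm at most $R/s$ from $L^2$ to $L^2$ and at most $C$ from
$L^2$ to $H^1$. On $L^2(\Omega)$ we have $\|GV\|\le RM/s\le1/2$, so the
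equation $v=E_b-G(Vv)$ has a solution with $\|v\|_2\le2\|E_b\|_2\le C$. It
satisfies $(P+V)v=0$ and $\|v\|_{H^1(\Omega)}\le C(s+M)\le Cs$. Take
$w=-G(Vv)$ and $u=e^{a\cdot x}v$.
\end{proof}

With $\beta=4/7$, the next statement is the main result of \cite{BdHFS}.

\begin{proposition}\label{prop:main}
Let Assumptions~\ref{as:freq} and~\ref{as:domain} hold. There is
$K=K(A,r_1,L)$ such that all $c_1^{-2},c_2^{-2}\in\mathcal W_N$ satisfy
\begin{equation}\label{eq:main}
 \|c_1^{-2}-c_2^{-2}\|_2\le\frac1{\omega^2}\,
 e^{K(1+\omega^2B_2)(|\Omega|/r_0^3)^{\beta}}\,
 \|\Lambda_{\omega^2c_1^{-2}}-\Lambda_{\omega^2c_2^{-2}}\|_*
\end{equation}
with $\beta=4/7$, and also with $\beta=1/2$.
\end{proposition}

\begin{proof}
Write $V_k=\omega^2c_k^{-2}$, $q=V_1-V_2$, $M=\omega^2B_2$ and
$\eps=\|\Lambda_{V_1}-\Lambda_{V_2}\|_*$. Let $\xi$ maximize $|\hat q|$ on the
ball $|\xi|\le\rho$. By Lemma~\ref{lem:q},
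\begin{equation}\label{eq:one}
 \|q\|_2\le Cr_0^{-3/2}|\hat q(\xi)| .
\end{equation}
Set
\[
 s=\kappa(1+M)r_0^{-3/2},
\]
where $\kappa\ge1$ will be fixed below; until then, $C$ does not depend on
$\kappa$. Since $r_0<1$, we have $s\ge\max\{1,2RM,\rho\}$ once $\kappa\ge C$.
We can therefore write $\xi=b_1+b_2$ with $|b_1|=|b_2|=s$, and choose $a$ of
length $s$ orthogonal to $b_1$ and $b_2$. Lemma~\ref{lem:cgo} provides
solutions of $(\Delta+V_k)u_k=0$ of the form
\[
 u_1=e^{a\cdot x}(E_{b_1}+w_1),\qquad u_2=e^{-a\cdot x}(E_{b_2}+w_2),
 \qquad \|w_k\|_2\le C\kappa^{-1}r_0^{3/2}.
\]
We have $|u_1u_2-E_\xi|\le|w_1|+|w_2|+|w_1w_2|$. Hence \eqref{eq:identity}
and the first inequality in \eqref{eq:q} give
\begin{align*}
 |\hat q(\xi)|
 &\le e^{Cs}\eps+\|q\|_2\big(\|w_1\|_2+\|w_2\|_2\big)
      +\|q\|_\infty\|w_1\|_2\|w_2\|_2\\
 &\le e^{Cs}\eps+C\kappa^{-1}r_0^{3/2}\|q\|_2 .
\end{align*}
Insert this in \eqref{eq:one} and use $Cr_0^{-3/2}\le e^{Cs}$ to get
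\[
 \|q\|_2\le e^{Cs}\eps+C\kappa^{-1}\|q\|_2 .
\]
Fix $\kappa=\kappa(A,r_1,L)$ so large that $C\kappa^{-1}\le1/2$. Then
$\|q\|_2\le\exp\big(C(1+M)r_0^{-3/2}\big)\eps$. Finally, \eqref{eq:ball}
applied to $\Omega$, with $r_1$ in place of $r_0$, shows that
$|\Omega|\ge1/C$. So $r_0^{-3/2}\le r_0^{-3\beta}\le C(|\Omega|/r_0^3)^\beta$
for both values of $\beta$.
\end{proof}

\begin{remark}
By the first inequality in \eqref{eq:q}, estimate \eqref{eq:main} also holds
with the $L^\infty$ norm on the left, after an increase of $K$.
\end{remark}

\begin{remark}
Only the difference $V_1-V_2$ has to be piecewise constant. Of the potentials
themselves we used that $\|V_k\|_\infty\le M$ and that the maps
$\Lambda_{V_k}$ exist. Of the subdomains we used only \eqref{eq:ball}.
\end{remark}

\section{Order of growth of the stability constant}\label{sec:growth}

This section is not needed for Proposition~\ref{prop:main}. We first show
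that the same two lemmas give more if we average over $a,b_1,b_2$. Averaging
over CGO parameters was used by Haberman and Tataru \cite{HT} to prove
uniqueness for rough conductivities, and \eqref{eq:circle} below is an
elementary trace inequality of Agmon--H\"ormander type \cite{AH}.

\begin{proposition}\label{prop:third}
Proposition~\ref{prop:main} holds with $\beta=1/3$.
\end{proposition}

\begin{proof}
Keep the notation $V_k,q,M,\eps$, but take $s=\kappa(1+M)/r_0$. Again
$s\ge\max\{1,2RM,\rho\}$ once $\kappa\ge C$. Fix $a$ of length $s$, and let
$b_1,b_2$ range over the circle $\Gamma=\{b:b\cdot a=0,\ |b|=s\}$. The proof
of Lemma~\ref{lem:cgo}, applied with $(a,V_1)$ and with $(-a,V_2)$, gives
$w_k=T_kE_{b_k}$. Here $T_k=(I+G_kV_k)^{-1}-I$ does not depend on $b_k$ and
has norm at most $CM/s$ on $L^2(\Omega)$.

We need two estimates. The first is
\begin{equation}\label{eq:circle}
 \mean_{b\in\Gamma}|\hat f(b)|^2\le Cs^{-1}\|f\|_2^2,\qquad f\in L^2(\Omega).
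\end{equation}
Take $a=(s,0,0)$. On the quarter circle $b=(0,\sqrt{s^2-t^2},t)$,
$|t|\le s/\sqrt2$, the normalized arc length is at most $s^{-1}\dd t$. The
Cauchy--Schwarz inequality in $(x_1,x_2)$ and Plancherel's theorem in $x_3$
give $\int|\hat f(b)|^2\dd t\le C\|f\|_2^2$. The other three quarters follow
by rotation.

The second estimate is
\begin{equation}\label{eq:qw}
 \|qw_1\|_2\le C\|q\|_2 .
\end{equation}
By \eqref{eq:symbol}, both $w_1$ and $\partial_{x_1}w_1$ have norm at most
$CM/s\le Cr_0$ in $L^2(Q)$. By the one-dimensional Sobolev inequality, the
integral of $|w_1|^2$ over each section $x_1=\text{const}$ of $Q$ is then at
most $Cr_0^2$. Hence $\int_{\Omega\cap B(y,2r_0)}|w_1|^2\le Cr_0^3$ for every
$y$. On the other hand, \eqref{eq:ball} gives
$|q(x)|^2\le Cr_0^{-3}\int_{B(x,2r_0)}|q(y)|^2\dd y$. Multiplying by
$|w_1(x)|^2$ and integrating over $\Omega$, we obtain \eqref{eq:qw} from
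Fubini's theorem.

With $T_k'$ denoting the transpose of $T_k$, we have
\[
 \int_\Omega qu_1u_2\dd x=\hat q(b_1+b_2)+\hat f_1(b_1)+\hat f_2(b_2),
 \qquad f_1=T_1'(qE_{b_2}),\quad f_2=T_2'(qE_{b_1}+qw_1).
\]
The function $f_k$ does not depend on $b_k$, and
$\|f_k\|_2\le CMs^{-1}\|q\|_2$ by \eqref{eq:qw}. Thus \eqref{eq:identity} and
\eqref{eq:circle} yield
\[
 \mean_{b_1,b_2\in\Gamma}|\hat q(b_1+b_2)|^2
 \le e^{Cs}\eps^2+CM^2s^{-3}\|q\|_2^2 .
\]
Now average over the direction of $a$. The distribution of $\xi=b_1+b_2$
becomes rotation invariant, and $|\xi|=2s\cos\alpha$ with $\alpha$ uniform in
$[0,\pi/2]$. So $|\xi|$ has density at least $1/(\pi s)$ on $(0,2s)$, and
$\xi$ has density at least $(4\pi^2s\rho^2)^{-1}$ on the ball $|\xi|\le\rho$.
By Lemma~\ref{lem:q},
\[
 \|q\|_2^2\le Cs\rho^2\big(e^{Cs}\eps^2+M^2s^{-3}\|q\|_2^2\big)
 \le e^{Cs}\eps^2+C\kappa^{-2}\|q\|_2^2 .
\]
We fix $\kappa$ large, absorb the last term, and use
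$r_0^{-1}\le C(|\Omega|/r_0^3)^{1/3}$.
\end{proof}

The lower bound combines exponential smallness in the interior with a count
of dimensions, in the spirit of \cite{Ma,Ro,BdHQ,AAFS}. We apply the count to
products of solutions.

\begin{proposition}
Divide $\Omega=(-1,1)^3$ into $N$ equal cubes. Fix $B_1<B_2$ and $\omega$ as
in Assumption~\ref{as:freq}, and let $C_N$ be the least constant such that
$\|c_1^{-2}-c_2^{-2}\|_2\le
C_N\|\Lambda_{\omega^2c_1^{-2}}-\Lambda_{\omega^2c_2^{-2}}\|_*$ on
$\mathcal W_N$. There are $K_1,K_2>0$, independent of $N$, such that for all
large $N$
\[
 e^{K_1N^{1/3}}\le C_N\le e^{K_2N^{1/3}} .
\]
\end{proposition}

\begin{proof}
Here $r_0$ can be taken proportional to $N^{-1/3}$, with $L$ fixed, so the
upper bound is Proposition~\ref{prop:third}. In the rest of the proof,
constants may depend on $\omega,B_1,B_2$.

Let $V=\omega^2(B_1+B_2)/2$, and let $u_1,u_2$ solve $(\Delta+V)u=0$ with
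traces $g_1,g_2$ of norm at most one. Then $\|u_k\|_2\le C$. The functions
$u_k(x)e^{\sqrt V\,x_4}$ are harmonic in four variables, so the interior
derivative estimates and Leibniz' rule give
$|\partial^\gamma(u_1u_2)|\le C^{|\gamma|+1}|\gamma|!$ in $B(0,1/2)$. Hence
there is a fixed $\delta>0$ such that, for every $n$, the product $u_1u_2$
differs on $B(0,\delta)$ by at most $C2^{-n}$ from a polynomial of degree
less than $n$.

These polynomials form a space of dimension at most $n^3$. For large $N$ we
can choose $n\ge N^{1/3}/C$ so that more than $n^3$ of the cubes lie in
$B(0,\delta)$. Some real piecewise constant $q$ with $\|q\|_2=1$, supported
on these cubes, is then orthogonal to all the polynomials. It satisfies
$|\int_\Omega qu_1u_2\dd x|\le C2^{-n}$ for all $u_1,u_2$ as above.

For small $t>0$ we have $\omega^{-2}(V+tq)\in\mathcal W_N$. Let $u_1^t$ be the
solution for $V+tq$ with trace $g_1$. The difference $u_1^t-u_1$ lies in
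$H^1_0(\Omega)$ and solves $(\Delta+V)(u_1^t-u_1)=-tqu_1^t$, so it is $O(t)$
in $L^2(\Omega)$, uniformly in $g_1$, for fixed $N$. By \eqref{eq:identity},
\[
 \omega^{-2}t\le C_N\|\Lambda_{V+tq}-\Lambda_V\|_*
 \le C_N\big(C2^{-n}t+O(t^2)\big).
\]
Dividing by $t$ and letting $t\to0$ gives $C_N\ge2^n/C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S.~Agmon and L.~H\"ormander,
\emph{Asymptotic properties of solutions of differential equations with
simple characteristics}, J. Analyse Math., 30 (1976), pp.~1--38.

\bibitem{AAFS} G.~S. Alberti, N.~Aroua, A.~Felisi, and M.~Santacesaria,
\emph{Improved sample complexity for the Calder\'on problem with finite
measurements}, preprint, arXiv:2612.22476, 2026.

\bibitem{AS} G.~S. Alberti and M.~Santacesaria,
\emph{Calder\'on's inverse problem with a finite number of measurements},
Forum Math. Sigma, 7 (2019), e35.

\bibitem{Al} G.~Alessandrini,
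\emph{Stable determination of conductivity by boundary measurements},
Appl. Anal., 27 (1988), pp.~153--172.

\bibitem{AV} G.~Alessandrini and S.~Vessella,
\emph{Lipschitz stability for the inverse conductivity problem},
Adv. in Appl. Math., 35 (2005), pp.~207--241.

\bibitem{BdHFS} E.~Beretta, M.~V. de~Hoop, F.~Faucher, and O.~Scherzer,
\emph{Inverse boundary value problem for the Helmholtz equation: quantitative
conditional Lipschitz stability estimates},
SIAM J. Math. Anal., 48 (2016), pp.~3962--3983.

\bibitem{BdHQ} E.~Beretta, M.~V. de~Hoop, and L.~Qiu,
\emph{Lipschitz stability of an inverse boundary value problem for a
Schr\"odinger-type equation}, SIAM J. Math. Anal., 45 (2013), pp.~679--699.

\bibitem{Bo} L.~Bourgeois,
\emph{A remark on Lipschitz stability for inverse problems},
C. R. Math. Acad. Sci. Paris, 351 (2013), pp.~187--190.

\bibitem{HT} B.~Haberman and D.~Tataru,
\emph{Uniqueness in Calder\'on's problem with Lipschitz conductivities},
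Duke Math. J., 162 (2013), pp.~497--516.

\bibitem{Ha} P.~H\"ahner,
\emph{A periodic Faddeev-type solution operator},
J. Differential Equations, 128 (1996), pp.~300--308.

\bibitem{LST} T.~Liimatainen, M.~Salo, and W.~Trad,
\emph{Improved stability of low Fourier modes in inverse problems for
potentials}, preprint, arXiv:2608.20673, 2026.

\bibitem{MP} R.~Magnanini and G.~Papi,
\emph{An inverse problem for the Helmholtz equation},
Inverse Problems, 1 (1985), pp.~357--370.

\bibitem{Ma} N.~Mandache,
\emph{Exponential instability in an inverse problem for the Schr\"odinger
equation}, Inverse Problems, 17 (2001), pp.~1435--1444.

\bibitem{Ro} L.~Rondi,
\emph{A remark on a paper by Alessandrini and Vessella},
Adv. in Appl. Math., 36 (2006), pp.~67--69.

\bibitem{RS} A.~R\"uland and E.~Sincich,
\emph{On Runge approximation and Lipschitz stability for a finite-dimensional
Schr\"odinger inverse problem}, arXiv:2002.09319, 2020.

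\bibitem{SU} J.~Sylvester and G.~Uhlmann,
\emph{A global uniqueness theorem for an inverse boundary value problem},
Ann. of Math. (2), 125 (1987), pp.~153--169.

\end{thebibliography}
\end{document}
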